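\documentclass[onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\off}{\operatorname{off}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Exact Critical Dynamics of Network- and Neuron-Level Correlations in Random Recurrent Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near a continuous transition, recurrent networks develop slow collective fluctuations, which a one-loop theory has linked to the autocorrelation of single neurons. Inside the critical window, however, the loop expansion has no small parameter. We solve this window for the ferromagnetic transition of the noisy Sompolinsky-Crisanti-Sommers model at every disorder strength $g<1$. We prove that the population activity of $N$ neurons, on the amplitude scale $N^{-1/4}$ and the time scale $N^{1/2}$, follows a cubic Langevin equation with explicit coefficients. Its linear coefficient stays random as $N\to\infty$ and is set by the outlier eigenvalue of the given connectivity. The slow part of the single-neuron autocorrelation is an explicit quadratic function of the population activity. Critical correlations are therefore not self-averaging, and the disorder average of the limiting autocorrelation decays as a power law, whose exponent we determine.
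\end{abstract}
\maketitle

\section{Introduction}

\subsection{Critical Fluctuations in Random Networks}

The hypothesis that cortex operates near a critical point \cite{Beggs03} motivates the study of phase transitions in network models. The model of Sompolinsky, Crisanti, and Sommers \cite{SCS88} has two of them. The variance of the couplings drives a transition to chaos \cite{SCS88,Schuecker18}. Their mean drives a ferromagnetic transition to nonzero population activity \cite{Mastro18}. Dynamical mean-field theory locates both, but it leaves out the collective fluctuations that dominate a finite network near criticality.

Dick, van Meegen, and Helias \cite{Dick24} included these fluctuations at the ferromagnetic transition through a one-loop effective action. They found that slow fluctuations of the population activity add a second time scale to the single-neuron autocorrelation. Their theory closes on the first two disorder-averaged cumulants. It is not controlled once the distance to the transition is of order $N^{-1/2}$, where the nonlinear terms of the population dynamics are as large as the linear one.

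Other descriptions beyond mean field do not reach this window either. Cavity methods give the cross covariances for couplings of zero mean \cite{Clark23}, including their equivalence to those of a linear network \cite{Shen25,Clark26}. Rigorous results for asymmetric Gaussian couplings \cite{BAG95}, including the recent rates of Ref.~\cite{Arnese26}, concern time intervals that do not grow with $N$.

Without disorder, critical mean-field fluctuations are known to obey a cubic Langevin equation \cite{Dawson83}. Disorder on the sites can change this limit \cite{Collet12}. In equilibrium, sample-dependent pseudo-critical points are known to destroy self-averaging \cite{Wiseman98}, and a random limit law has been proved for the critical Ising magnetization on sparse random graphs \cite{Prodromidis26}. To our knowledge, the critical dynamics has not been determined for asymmetric couplings of size $N^{-1/2}$. Such couplings admit no Gibbs measure and modify the dynamics of every neuron at leading order.

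\subsection{Model and Critical Window}

We consider the network of Ref.~\cite{Dick24}, started from silence,
\begin{equation}
dx=[-x+J\phi(x)]\,dt+\sqrt D\,dB,\qquad x(0)=0,\qquad J=gW+\frac{\bar g}{N}\one\one^\T .
\label{eq:model}
\end{equation}
Here $x\in\mathbb R^N$, $B$ is a standard Brownian motion, and the $W_{ij}\sim\mathcal N(0,1/N)$ are independent. We fix $0<g<1$ and $D>0$. The activation function acts entrywise and is $\phi(x)=\operatorname{erf}(\sqrt\pi x/2)$ or $\phi(x)=\tanh x$. The observables are
\begin{equation}
R(t)=\frac{\bar g}{N}\sum_i\phi(x_i(t)),\qquad
Q(t,t')=\frac{g^2}{N}\sum_i\phi(x_i(t))\phi(x_i(t')).
\end{equation}

In stationary mean-field theory at $\bar g=0$, each $x_i$ is a centered Gaussian process. Let $c_0$ be its variance, $\langle\cdot\rangle$ the average over $\mathcal N(0,c_0)$, and $C_{\phi\phi}$ the autocorrelation of $\phi(x_i)$. The transition lies at $\bar g\kappa=1$, where $\kappa=\langle\phi'\rangle<1$. We study the window
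\begin{equation}
\bar g\kappa=1+a/\sqrt N,\qquad a\in\mathbb R\ \text{fixed}.
\end{equation}
We will prove that $U_N(s)=N^{1/4}R(s\sqrt N)$ asymptotically obeys
\begin{equation}
dU=(\mu U-bU^3)\,ds+\sigma\,d\mathcal B,\qquad U(0)=0,
\label{eq:sde}
\end{equation}
with a scalar Brownian motion $\mathcal B$. The coefficients $b$ and $\sigma$ are deterministic. The coefficient $\mu$, which we call the mass, depends on the realization of $J$ and takes the value
\begin{equation}
\mu_N=\sqrt N\,(\kappa\lambda_N-1),
\label{eq:mu}
\end{equation}
where $\lambda_N$ is the largest real part of an eigenvalue of $J$.

\subsection{Outline}

We first cut the feedback of the population activity and treat it as a prescribed drive. We compute the mean response to this drive and the fluctuations around it, and then close the loop again (Sec.~\ref{sec:derivation}). Section~\ref{sec:results} states the resulting theorem and its consequences for auto- and cross correlations. All lemmas are proved in the Appendix.

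\section{Effective dynamics of the population activity}
\label{sec:derivation}

Throughout, times lie in $[0,T]$, where $T=S\sqrt N$ with $S$ fixed, and $N$ is large. The constants $C$ (large) and $\gamma>0$ (small) depend neither on $N$ nor on time. We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms. The symbol $\E$ averages over both $W$ and $B$.

We write $X\prec\alpha$, or $X=O_\prec(\alpha)$, if $\|X\|_{L^p}\le C_{p,\eta}N^\eta\alpha$ for all $p\ge1$ and $\eta>0$, uniformly in all deterministic parameters. Such bounds can be multiplied, integrated against deterministic weights, and maximized over polynomially many terms. The symbol $\nabla$ is the derivative with respect to the standard Gaussian variables $(\sqrt NW,B)$, taken in the Malliavin sense for $B$. We repeatedly use the Gaussian Poincar\'e inequality \cite{Pisier86}
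\begin{equation}
\|X-\E X\|_{L^p}\le C_p\big\|\,|\nabla X|\,\big\|_{L^p}.
\label{eq:poincare}
\end{equation}

\subsection{Slow and Fast Variables}

Equation \eqref{eq:model} is equivalent to $x=u\one+y$ with $u(0)=0$, $y(0)=0$ and
\begin{align}
\dot u&=-u+R,\label{eq:slow}\\
dy&=[-y+gW\phi(u\one+y)]\,dt+\sqrt D\,dB.\label{eq:fast}
\end{align}
The noise is additive, so \eqref{eq:fast} can be solved pathwise for any bounded drive $u_t=u(t)$. We denote the solution by $y^u$ and set $x^u=u\one+y^u$ and
\[
m^u_t=N^{-1}\one\cdot\phi(x^u(t)),\qquad q^u(t,t')=N^{-1}\phi(x^u(t))\cdot\phi(x^u(t')).
\]
For the actual drive, $R=\bar g\,m^u$ and $Q=g^2q^u$.

The undriven network $x^0$ has a gauge symmetry of the kind familiar from spin glasses. For a diagonal matrix $\Sigma$ of signs, the map
\begin{equation}
(W,B)\mapsto(\Sigma W\Sigma,\Sigma B)
\label{eq:gauge}
\end{equation}
preserves the law and sends $x^0$ to $\Sigma x^0$.

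We also need the fast variables to forget their past. Let $\Delta^0=\diag\phi'(x^0)$. We call a family of diagonal matrices $\Delta(t)$ with entries in $[0,1]$ \emph{admissible} if $\|\Delta(t)-\Delta^0(t)\|_F\le\delta\sqrt N$ for all $t$.

\begin{lemma}\label{lem:stab}
There are $\delta,\delta_1>0$ and an event $\mathcal G$ of probability at least $1-e^{-\gamma N}$ on which $\|W\|\le3$ and the following holds. For every admissible $\Delta$, the propagator of $\dot v=-v+gW\Delta(t)v$ satisfies
\begin{equation}
\|\Phi(t,r)\|\le Ce^{-\gamma(t-r)}.
\label{eq:prop}
\end{equation}
For all drives $u,u'$ bounded by $\delta_1$, the family $\diag\phi'(x^u)$ is admissible and
\begin{equation}
|y^u(t)-y^{u'}(t)|\le C\sqrt N\int_0^te^{-\gamma(t-r)}|u_r-u'_r|\,dr.
\label{eq:fading}
\end{equation}
\end{lemma}

Outside $\mathcal G$, Gronwall's inequality bounds all derivatives used below by $e^{C(1+\|W\|)T}$ times factors with polynomially bounded moments. These bounds have moments of size $e^{O(\sqrt N)}$. The complement of $\mathcal G$ thus contributes an exponentially small amount to every moment, and we do not mention it further.

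\subsection{Mean-Field Response to a Slow Drive}

For a centered Gaussian process $Y$ with covariance $c$, let $\mathcal F^u[c](t,t')=\E\,\phi(u_t+Y_t)\phi(u_{t'}+Y_{t'})$. The mean-field equation for \eqref{eq:fast} reads
\begin{equation}
c^u=c_{\rm OU}+g^2\mathcal K\mathcal F^u[c^u],\qquad
\mathcal Kf(t,t')=\int_0^t\!\!\int_0^{t'}e^{-(t-r)-(t'-r')}f(r,r')\,dr'\,dr,
\label{eq:dmft}
\end{equation}
with $c_{\rm OU}=\frac D2(e^{-|t-t'|}-e^{-t-t'})$. From now on $Y$ has covariance $c^u$. We abbreviate $\mathcal F^u=\mathcal F^u[c^u]$ and $\mathcal M^u_t=\E\,\phi(u_t+Y_t)$.

Let $\Psi(x)=\int_0^x\phi$, let $V(c)$ be the variance of $\Psi$ under $\mathcal N(0,c)$, and put $V'=V'(c_0)$. The coefficients of the theory are
\begin{equation}
\begin{gathered}
\nu=\frac{g^2\kappa^2}{1-g^2\kappa^2},\qquad
\sigma^2=\frac1{\kappa^2}\int_{-\infty}^\infty C_{\phi\phi}(t)\,dt,\qquad
\Upsilon=\frac{g^2V'}{c_0-g^2V'},\\
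b=-\frac{\langle\phi'''\rangle}{6\kappa}(1+3\Upsilon),\qquad
A=g^2\langle\phi'^2+\phi\phi''\rangle(1+\Upsilon).
\end{gathered}
\label{eq:coeff}
\end{equation}
The quantity $\Upsilon$ measures how much a common drive increases the variance across neurons. We also use the nonlinear part $\psi(x)=\phi(x)-\kappa x$ of the activation function.

\begin{lemma}\label{lem:mf}
We have $b>0$ and $\sigma>0$. Suppose that $|u|\le\varepsilon\le\delta_1$ and $|\dot u|\le\varepsilon'$. Put $\mathcal R=\varepsilon^4+\varepsilon\varepsilon'+e^{-\gamma\min(t,t')}$, with $t'=t$ in equal-time statements. Then
\begin{align}
\mathcal M^u_t&=\kappa(u_t-bu_t^3)+O(|u_t|\mathcal R),\label{eq:M}\\
g^2\mathcal F^u(t,t)&=g^2\langle\phi^2\rangle+Au_t^2+O(\mathcal R),\label{eq:Fdiag}\\
g^2\mathcal F^u(t,t')&=\nu u_tu_{t'}+O(\mathcal R+e^{-\gamma|t-t'|}),\label{eq:Ffar}\\
\E\,\psi(u_t+Y_t)\psi(u_{t'}+Y_{t'})&=O(\mathcal R+e^{-\gamma|t-t'|}).\label{eq:psi}
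\end{align}
Moreover, $|\mathcal F^0(t,t')|\le Ce^{-\gamma|t-t'|}$ and $|\mathcal F^0(t,t')-C_{\phi\phi}(t-t')|\le Ce^{-\gamma\min(t,t')}$.
\end{lemma}

\subsection{Fluctuations around the Mean-Field Response}

The drift in \eqref{eq:sde} corresponds to $\dot u\sim N^{-3/4}$. The usual accuracy $N^{-1/2}$ of mean-field theory is therefore not enough. Expectation values turn out to be much more accurate.

\begin{lemma}\label{lem:bias}
Let $u$ be deterministic with $|u|\le\delta_1$, and let $f$ be smooth with polynomially bounded derivatives. Uniformly in $u,t_1,t_2$ and in $f$ with common bounds,
\[
\E f(y^u_i(t_1),y_i^u(t_2))-\E f(Y_{t_1},Y_{t_2})\prec N^{-1}.
\]
\end{lemma}

The actual drive depends on $W$ and $B$, so fluctuations must be controlled for all relevant drives at once. For fixed $K$, let $\mathcal U$ be the set of Lipschitz paths with $|u|\le KN^{-1/4}$ and $|\dot u|\le N^{-3/8}$. Let $\zeta_t$ be the derivative of $m^u_t$ at $u=0$ in the direction of a constant drive.

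\begin{lemma}\label{lem:exp}
For all $t,t'$ we have $m^0_t\prec N^{-1/2}$, $\zeta_t-\E\zeta_t\prec N^{-1/2}$, and
\begin{align}
\sup_{u\in\mathcal U}\big|m_t^u-\mathcal M_t^u-m_t^0-u_t(\zeta_t-\E\zeta_t)\big|&\prec N^{-7/8},\label{eq:mexp}\\
\sup_{u\in\mathcal U}\big|q^u-\mathcal F^u-(q^0-\E q^0)\big|(t,t')&\prec N^{-3/4}.\label{eq:qexp}
\end{align}
\end{lemma}

Two fluctuating terms remain in \eqref{eq:mexp}. The term $m^0_t$ acts as a noise. The term proportional to $u_t$ is a fluctuation of the loop gain, and it is as large as the width of the critical window.

\subsection{Quenched Mass and Effective Noise}

The gain fluctuation does not average out in time. We call a time interval of length $\ell=N^{1/16}$ a \emph{block} and denote the average over $t$ in a block by an overbar.

\begin{lemma}\label{lem:mass}
The mass $\mu_N$ converges in law to $\mathcal N(a,\nu)$. There are an event $\mathcal H$ with probability tending to one and a random variable $\mu_N'$, with $\mu_N'-\mu_N\to0$ in probability, such that
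\[
1_{\mathcal H}\Big(a+\bar g\sqrt N\,\overline{(\zeta_t-\E\zeta_t)}-\mu_N'\Big)
\qquad\text{and}\qquad
\sqrt N\,\overline{(q^0-\E q^0)(t,t+t_1)}
\]
are $O(N^{-1/100})$ in $L^2$, uniformly over blocks and lags $t_1\ge0$.
\end{lemma}

The noise, in contrast, has the same limit in almost all networks.

\begin{lemma}\label{lem:noise}
Let $\Lambda_N(s)=\bar gN^{1/4}\int_0^{s\sqrt N}m^0_t\,dt$. For every bounded continuous functional $F$ on $C[0,S]$, $\E[F(\Lambda_N)\,|\,W]\to\E F(\sigma\mathcal B)$ in probability.
\end{lemma}

\subsection{Closing the Feedback Loop}

We now let $u$ be the solution of \eqref{eq:slow}. Let $t_*$ be the first time at which $|u|=KN^{-1/4}$ or $|\dot u|=N^{-3/8}$, with $t_*=T$ if there is none. The path stopped at $t_*$ belongs to $\mathcal U$. By causality, Lemmas \ref{lem:mf} and \ref{lem:exp} give, for $t\le t_*$,
\begin{equation}
\dot u=\Big[\frac a{\sqrt N}+\bar g(\zeta_t-\E\zeta_t)\Big]u-bu^3+\bar g\,m^0_t+O(e^{-\gamma t}|u|)+O_\prec(N^{-7/8}).
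\label{eq:udot}
\end{equation}

We first bound $\dot u$. Lemma \ref{lem:exp} gives $\sup_{\mathcal U}|m_t^u-\mathcal M^u_t|\prec N^{-1/2}$ at each $t$. Both $m^u_t$ and $\mathcal M_t^u$ are H\"older-$\frac13$ in $t$ with a constant $\prec1$, uniformly on $\mathcal U$. A time grid of spacing $N^{-2}$ thus extends the bound to the supremum over $t$. Hence $|\dot u|\le Ce^{-\gamma t}|u|+O_\prec(N^{-1/2})$ uniformly on $[0,t_*]$, and Gronwall's inequality yields
\begin{equation}
\sup_{t\le t_*}|\dot u|\prec N^{-1/2},\qquad \int_0^{t_*}e^{-\gamma t}|u|\,dt\prec N^{-1/2}.
\label{eq:apriori}
\end{equation}

Next we integrate \eqref{eq:udot} and multiply by $N^{1/4}$. The two error terms contribute $O_\prec(N^{-1/4})$ and $O_\prec(N^{-1/8})$. In the gain term we freeze $u$ on consecutive blocks, which costs $O_\prec(\ell N^{-1/8})$. The last, incomplete block contributes $O_\prec(\ell N^{-1/2})$. On the complete blocks we apply Lemma \ref{lem:mass}. For $\hat U(s)=N^{1/4}u(s\sqrt N)$ this gives
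\begin{equation}
\hat U(s)=\int_0^s(\mu_N\hat U-b\hat U^3)\,ds'+\Lambda_N(s)+o(1)
\label{eq:integral}
\end{equation}
in probability, uniformly in $s\le t_*/\sqrt N$.

Let $\mathcal S(\mu_N,\Lambda_N)$ solve \eqref{eq:integral} without the error term. Since $b>0$, the map $\mathcal S$ is bounded and Lipschitz on bounded subsets of $\mathbb R\times C[0,S]$. The pair $(\mu_N,\Lambda_N)$ is tight. We may therefore choose $K$ such that $\sup|\mathcal S(\mu_N,\Lambda_N)|\le K-1$ with probability arbitrarily close to one. On this event, Gronwall's inequality and \eqref{eq:apriori} show that neither stopping condition is met, up to a vanishing probability. Finally, $R=u+\dot u$, so that
\begin{equation}
\sup_{s\le S}\big|U_N(s)-\mathcal S(\mu_N,\Lambda_N)(s)\big|\to0\quad\text{in probability}.
\label{eq:closed}
\end{equation}

\section{Results}
\label{sec:results}

Let $\mathsf E_\mu$ be the expectation for the diffusion \eqref{eq:sde} with mass $\mu$ and coefficients \eqref{eq:coeff}.

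\begin{theorem}
Let $0<g<1$, $D>0$, $S>0$ and $\bar g\kappa=1+a/\sqrt N$. As $N\to\infty$, the following holds.

(i) The mass \eqref{eq:mu} converges in law to $\mathcal N(a,\nu)$. For every bounded Lipschitz functional $F$ on $C[0,S]$,
\[
\E[F(U_N)\,|\,J]-\mathsf E_{\mu_N}F(U)\to0\quad\text{in probability}.
\]

(ii) Let $0<s_1<s_2$ and $\tau>0$, and write $t=s\sqrt N$ and $t'=(s+\tau)\sqrt N$. Then, in probability,
\begin{align}
\sqrt N\int_{s_1}^{s_2}\big[Q(t,t')-\nu R(t)R(t')\big]\,ds&\to0,\label{eq:link}\\
\sqrt N\int_{s_1}^{s_2}\big[Q(t,t)-g^2\langle\phi^2\rangle-AR(t)^2\big]\,ds&\to0.\label{eq:parabola}
\end{align}
\end{theorem}

\begin{proof}
For each fixed $\mu$, Lemma \ref{lem:noise} gives $\E[F(\mathcal S(\mu,\Lambda_N))|J]\to\mathsf E_\mu F(U)$. Approximating the tight variable $\mu_N$ on a finite grid and using \eqref{eq:closed} proves (i). For (ii), take $S>s_2+\tau$ and insert \eqref{eq:Fdiag} and \eqref{eq:Ffar} into \eqref{eq:qexp}. The errors are $O_\prec(N^{-5/8})$. The time average of $q^0-\E q^0$ is $o(N^{-1/2})$ by Lemma \ref{lem:mass}, and $u$ may be replaced by $R$ by \eqref{eq:apriori}.
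\end{proof}

Part (ii) is the exact critical form of the link between the two levels found in Ref.~\cite{Dick24}. The slow component of the single-neuron autocorrelation is $\nu R(t)R(t')$, and the same number $\nu$ is the variance of the mass across networks. Equation \eqref{eq:parabola} gives the curvature of the parabolic relation between $Q$ and $R$ seen in the simulations of that work.

For the error function, put $\rho=1-\kappa^2$. Gaussian integration gives
\begin{equation}
\kappa^2=\frac1{1+\frac\pi2c_0},\quad
V'=\frac2\pi\Big(\arcsin\rho+\sqrt{1-\rho^2}-1\Big),\quad
b=\frac{\pi\kappa^2}{12}(1+3\Upsilon),\quad
A=\frac{g^2\kappa^4(1+\Upsilon)}{\sqrt{1-\rho^2}}.
\end{equation}

The diffusion \eqref{eq:sde} is reversible and ergodic, with the non-Gaussian stationary law
\begin{equation}
\pi_\mu(U)\propto\exp\!\big[(\mu U^2-\tfrac b2U^4)/\sigma^2\big].
\end{equation}
Let $\Gamma_\mu(\tau)$ be its stationary autocorrelation. Consider averages over $t\in[\sqrt N,S\sqrt N]$ in a single network, at the lag $t'-t=\tau\sqrt N>0$. Let first $N\to\infty$ and then $S\to\infty$. The theorem and the ergodic theorem give
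\begin{equation}
R(t)R(t')\simeq\frac{\Gamma_{\mu_N}(\tau)}{\sqrt N},\qquad
Q(t,t')\simeq\frac{\nu\,\Gamma_{\mu_N}(\tau)}{\sqrt N},\qquad
\frac1{N^2}\sum_{i\ne j}\phi(x_i(t))\phi(x_j(t'))\simeq\frac{\kappa^2\Gamma_{\mu_N}(\tau)}{\sqrt N},
\label{eq:corr}
\end{equation}
where $\simeq$ means that the time average of the left side differs from the right side by $o(N^{-1/2})$ in probability. The last relation holds because the double sum equals $R(t)R(t')/\bar g^2-Q(t,t')/(Ng^2)$.

These correlations are not self-averaging. Indeed, $\partial_\mu\Gamma_\mu(0)=\Var_{\pi_\mu}(U^2)/\sigma^2>0$, and $\mu_N$ has a nondegenerate limit. No function of $(N,g,\bar g,D)$ alone can therefore predict the critical variance of an individual network to leading order. One eigenvalue of $J$ supplies the missing information.

We can now compare with the one-loop result \cite{Dick24} for the spectrum of $R$,
\[
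\beta_{11}(\omega)=\frac{1+\omega^2}{(1-\bar g\langle\phi'\rangle)^2+\omega^2}\,\frac{\bar g^2}{N}\,C_{\phi\phi}(\omega).
\]
Evaluated with mean-field averages at $a<0$, it gives the autocorrelation $N^{-1/2}\sigma^2e^{-|a|\tau}/(2|a|)$. This is what \eqref{eq:sde} yields if both the cubic term and the randomness of the mass are dropped. Self-consistency renormalizes the averages in $\beta_{11}$, but a pole still describes an exponential decay. The disorder average of the exact scaling function instead decays algebraically (Appendix~\ref{app:tail}):
\begin{equation}
\E_{\mu\sim\mathcal N(a,\nu)}\Gamma_\mu(\tau)=\tau^{-\theta+o(1)}\quad(\tau\to\infty),\qquad\theta=\frac{b\sigma^2}{\nu},
\label{eq:tail}
\end{equation}
for every $a$. The mechanism is the one known from Griffiths phases \cite{Vojta06}. A mass $\mu$ occurs with probability roughly $e^{-\mu^2/2\nu}$ and produces a switching time roughly $e^{\mu^2/2b\sigma^2}$. For the error function and weak noise,
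\[
\theta=\frac{\pi D\,(1+2g^2)}{12\,g^2(1-g^2)}\,[1+O(D)].
\]
The leading term is about $0.2$ at the parameters $g=0.5$ and $D=0.1$ of Ref.~\cite{Dick24}.

\section{Discussion}

We have replaced the one-loop description of the ferromagnetic transition by a limit theorem that holds throughout the critical window, for the whole range $g<1$ treated in Ref.~\cite{Dick24}. The disorder enters in three ways. It changes the noise strength $\sigma$. It strengthens the saturation by the factor $1+3\Upsilon$, which is the feedback of $Q$ on $R$. It also shifts the transition of each network to the point $\kappa\lambda_N=1$. This shift is as large as the window itself, which explains both the lack of self-averaging and the power law \eqref{eq:tail}.

The result has limits. The proof uses Gaussian couplings and a silent initial state. The stationary statements take $N\to\infty$ before the rescaled observation time, and we have not shown that these limits commute. The condition $g<1$ is used for the stability of both the network and the mean-field equation. We expect \eqref{eq:sde} to persist for larger $g$, but in the chaotic phase \eqref{eq:prop} fails and a different argument is needed.

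\appendix

\section{Stability of the Driven Network}

We prove Lemma \ref{lem:stab}. Choose $\epsilon>0$ with $g(1+2\epsilon)=1-2\gamma_0<1$.

\emph{Queries.} A query is the multiplication of $W$ with a vector that depends only on $B$ and on the results of earlier queries. If successive query vectors are orthonormalized, their images under $W$ are independent $\mathcal N(0,I/N)$ vectors. This is the Gaussian conditioning argument of Ref.~\cite{Bolthausen14}. The norm of an $N\times k$ standard Gaussian matrix exceeds $\sqrt N+\sqrt k+z$ with probability at most $e^{-z^2/2}$ \cite{Davidson01}. For at most $\epsilon^2N$ queries we thus have
\begin{equation}
|Wv|\le(1+2\epsilon)|v|\quad\text{for all $v$ in the span of the query vectors},
\label{eq:query}
\end{equation}
except with probability $e^{-\epsilon^2N/2}$.

\emph{Reference trajectory.} Let $\tilde x$ solve \eqref{eq:fast} at $u=0$, with the argument of $\phi$ frozen at the last multiple of $N^{-1/4}$. This takes $O(N^{3/4})$ queries. With probability $1-e^{-\gamma N}$ we have $\|W\|\le3$ and $|\tilde x|\le C\sqrt N$, and $\tilde x$ moves by at most $CN^{3/8}$ within each step. We first prove \eqref{eq:prop} for all $\Delta$ within Frobenius distance $2\delta\sqrt N$ of $\tilde\Delta=\diag\phi'(\tilde x)$.

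\emph{Discretization.} Divide time into windows of a large integer length $\ell_0$. Divide each window into $n=\ell_0^3$ steps of length $h=\ell_0^{-2}$. The averages of $\Delta$ and $\tilde\Delta$ over step $k$ differ by more than $h$ in at most $4\delta^2N/h^2$ entries. Define $\Delta_k$ by rounding these entries of the average of $\Delta$ to multiples of $h$, and by taking all other entries from the average of $\tilde\Delta$. Then $\Delta_k$ is within $h$ of the average of $\Delta$ in operator norm. Given $\tilde x$, the sequence $(\Delta_k)$ in a window is specified by the positions and values of the rounded entries. If $\delta$ is small enough given $\ell_0$, there are at most $e^{\epsilon^2N/4}$ such patterns.

Split the coordinates into $M\le3n/\epsilon^2$ groups of size at most $\epsilon^2N/(2n)$. Fix a window, a pattern, an initial step and a group. Run the recursion $v_{k+1}=(1-h)v_k+hgW\Delta_kv_k$ from each basis vector of the group. Together with $\tilde x$, this takes at most $\epsilon^2N$ queries. By linearity and \eqref{eq:query}, $|v_{k+1}|\le e^{-2\gamma_0h}|v_k|$ for every initial vector supported in the group. A union bound makes this true for all choices at once, with probability $1-e^{-\gamma N}$. Summing over the groups, any $j$ consecutive steps of the recursion in a window have norm at most $\sqrt Me^{-2\gamma_0hj}$.

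The exact propagator over one step differs from the discrete one by $O(h^2)$. Expanding the product of the $n$ steps in these differences bounds the propagator over a window by
\[
\sqrt M\big(e^{-2\gamma_0h}+C\sqrt Mh^2\big)^n .
\]
Since $M=O(\ell_0^3)$ and $\sqrt Mh=O(\ell_0^{-1/2})$, this is below $1/2$ for large $\ell_0$. Iterating over windows gives \eqref{eq:prop}.

\emph{Exact trajectories.} The difference $v=x^0-\tilde x$ obeys $\dot v=-v+gW\Delta v+O(N^{3/8})$, where $\Delta$ contains the secant slopes of $\phi$ between $x^0$ and $\tilde x$. The bound just proved applies as long as $|v|/\sqrt N$ stays below a small constant, and then gives $|v|\le CN^{3/8}$. By continuity this holds up to time $T$. Hence \eqref{eq:prop} holds for every admissible family.

Likewise, $v=y^u-y^{u'}$ obeys $\dot v=-v+gW\Delta[v+(u-u')\one]$. The same continuity argument with $u'=0$ gives $|x^u-x^0|\le C\delta_1\sqrt N$. For small $\delta_1$ all slopes involved are therefore admissible, and \eqref{eq:fading} follows. \qed

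\section{Expansion of the Mean-Field Equation}
\label{app:mf}

We prove Lemma \ref{lem:mf}.

\emph{Contraction.} For a centered Gaussian pair $(Y_1,Y_2)$ with covariance $(c_{kl})$, we claim that
\begin{equation}
|\E\phi'(Y_1)\phi'(Y_2)|+\tfrac12|\E\phi''(Y_1)\phi(Y_2)|+\tfrac12|\E\phi(Y_1)\phi''(Y_2)|\le1.
\label{eq:lip}
\end{equation}
By Price's theorem, the three terms are the moduli of the derivatives of $\E\phi(Y_1)\phi(Y_2)$ with respect to $c_{12}$, $c_{11}$ and $c_{22}$.

For $\tanh$ the inequality holds pointwise. With $p_k=|\tanh Y_k|$, the sum is $1-(p_1-p_2)^2-p_1p_2(p_1^2-p_1p_2+p_2^2)\le1$.

For the error function, $\E\phi(Y_1)\phi(Y_2)=\frac2\pi\arcsin r$ with $r=\frac\pi2c_{12}p_1p_2$ and $p_k=(1+\frac\pi2c_{kk})^{-1/2}$. The left side of \eqref{eq:lip} equals $[p_1p_2+|r|(p_1^2+p_2^2)/2]/\sqrt{1-r^2}$. Positivity of the covariance gives $r^2\le(1-p_1^2)(1-p_2^2)$, and hence $p_1p_2\le(p_1^2+p_2^2)/2\le1-|r|$. The left side is thus at most $\sqrt{1-r^2}$.

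With a drive, the bound in \eqref{eq:lip} becomes $1+C\delta_1$. Decrease $\delta_1$ and $\gamma$ until $g^2(1+C\delta_1)<(1-\gamma)^2$. Then \eqref{eq:dmft} is a contraction in the supremum norm on bounded positive semidefinite kernels, so $c^u$ exists and is unique. For a constant drive $v$, the same argument on the whole time axis gives a unique stationary solution $c_v(t-t')$.

We need a weighted version. Call $w>0$ \emph{slow} if $w(r,r')\le e^{\gamma(|t-r|+|t'-r'|)}w(t,t')$, so that $\mathcal Kw\le w/(1-\gamma)^2$. Suppose that a positive semidefinite kernel $\tilde c$ solves \eqref{eq:dmft} up to a defect $O(w)$. If $w$ is slow and $w(t,t),w(t',t')\le Cw(t,t')$, then
\begin{equation}
|\tilde c-c^u|\le Cw .
\label{eq:weighted}
\end{equation}
We use this only for $w=1$, $w=e^{-\gamma\min(t,t')}$ and $w=\gamma^{-1}+\max(|t-t_0|,|t'-t_0|)$. For these weights $w(t,t),w(t',t')\le w(t,t')$, so the contraction holds directly in the norm $\sup|\cdot|/w$.

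\emph{Consequences.} Since $\phi$ is odd, $|\mathcal F^0[c]|\le|c|$ pointwise. The weight $e^{-\gamma|t-t'|}$ is slow, and so $|c^0(t,t')|\le Ce^{-\gamma|t-t'|}$. The stationary solution solves \eqref{eq:dmft} with a defect $O(e^{-\min(t,t')})$, which gives $|c^v-c_v|\le Ce^{-\gamma\min(t,t')}$. These two bounds prove the last sentence of the lemma.

Next, $\mathcal F^u[c]$ is even in the pair $(u_t,u_{t'})$, so its gradient in this pair is $O(\varepsilon)$. Applying \eqref{eq:weighted} with the first and the third weight gives
\begin{equation}
|c^u-c^0|\le C\varepsilon^2,\qquad |c^u(t,t)-c^v(t,t)|\le C\varepsilon\varepsilon'\quad\text{for the constant drive }v=u_t.
\label{eq:adiabatic}
\end{equation}

\emph{Equal times.} At positive lags, $\ddot c_v=c_v-g^2\mathcal F^v[c_v]$, and $\dot c_v(0^+)=-D/2$. As in Refs.~\cite{SCS88,Schuecker18}, Price's theorem shows that the energy
\[
\tfrac12\dot c_v^2-\tfrac12c_v^2+g^2\Cov\big(\Psi(v+Y_t),\Psi(v+Y_{t'})\big)
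\]
does not depend on the lag. At large lags, $c_v$ and $\mathcal F^v[c_v]$ are $O(v^2)$ by the bounds above. The same then holds for $\dot c_v$, by the stationary form of \eqref{eq:dmft}. The covariance of $\Psi$ equals $c_v\,[\E\phi(v+Y_t)]^2+O(c_v^2)$. The energy is therefore $O(v^4)$.

Let $V(c,v)$ be the variance of $\Psi$ under $\mathcal N(v,c)$. Evaluating the energy at zero lag gives
\[
\tfrac12c_v(0)^2-g^2V(c_v(0),v)=D^2/8+O(v^4).
\]
The function $V$ is even in $v$. The heat equation and $\langle\phi\rangle=0$ give $\frac12\partial_v^2V=\partial_cV$ at $v=0$. Furthermore, under $\mathcal N(0,c_0)$,
\[
V'=c_0^{-1}\Cov(\Psi,x\phi)=\langle\phi^2\rangle+\Cov(\Psi,\phi').
\]
Both $\Psi$ and $x\phi$ increase with $|x|$, while $\phi'$ decreases. Hence $0\le V'\le\langle\phi^2\rangle\le c_0$, and so $0\le\Upsilon<\infty$. Expanding the energy identity gives $c_v(0)=c_0+\Upsilon v^2+O(v^4)$. With \eqref{eq:adiabatic} we obtain
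\[
c^u(t,t)=c_0+\Upsilon u_t^2+O(\mathcal R).
\]
Taylor expansion of the Gaussian averages of $\phi$ and $\phi^2$ now gives \eqref{eq:M} and \eqref{eq:Fdiag}.

We have $b>0$ because $\langle\phi'''\rangle=\langle x\phi''\rangle/c_0<0$. We have $\sigma>0$ because the iteration of the undriven mean-field equation preserves pointwise positivity.

\emph{Distant times.} For $f=\phi$ or $f=\psi$, write $f_t=f(u_t+Y_t)$ and $f'_t=f'(u_t+Y_t)$. Price's theorem gives
\[
\E f_tf_{t'}=\E f_t\,\E f_{t'}+c^u\,\E f'_t\,\E f'_{t'}+O((c^u)^2),\qquad c^u=c^u(t,t')=O(\varepsilon^2+e^{-\gamma|t-t'|}).
\]
For $f=\psi$ this is \eqref{eq:psi}, since $\langle\psi'\rangle=0$. For $f=\phi$ it gives $\mathcal F^u=\kappa^2(u_tu_{t'}+c^u)+O(w)$ with the slow weight $w=\mathcal R+e^{-\gamma|t-t'|}$. Because $g^2\kappa^2(1+\nu)=\nu$, the kernel $d=c^u-\nu u_tu_{t'}$ satisfies the linear equation $d=g^2\kappa^2\mathcal Kd+O(w)$. Thus $d=O(w)$, which proves \eqref{eq:Ffar}. \qed

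\section{Accuracy of Mean-Field Expectation Values}

We prove Lemma \ref{lem:bias}. We drop the superscript $u$, write $\phi_j(t)=\phi(x_j(t))$, and let $\Phi$ be the propagator for $\Delta=\diag\phi'(x)$. Then
\begin{equation}
\frac{\partial y_n(t)}{\partial W_{ij}}=g\int_0^t\Phi_{ni}(t,r)\phi_j(r)\,dr,\qquad
\frac{\delta y_n(t)}{\delta\dot B_i(r)}=\sqrt D\,\Phi_{ni}(t,r).
\label{eq:deriv}
\end{equation}
By \eqref{eq:prop}, $\|\nabla y(t)\|\le C$. The neurons are exchangeable, so $\E y_i^2=\E|y|^2/N\le C$. Now \eqref{eq:poincare} gives $y_i\prec1$. Population averages of smooth, polynomially bounded functions, such as $q$, therefore have gradients and fluctuations $\prec N^{-1/2}$.

Let $f_i=f(y_i(t_1),y_i(t_2))$ and $k\in\{1,2\}$. Write $y_i(t_k)=\int_0^{t_k}e^{-(t_k-r)}[g(W\phi)_i\,dr+\sqrt D\,dB_i]$ and integrate by parts in $W$ and $B$. When the derivative acts on $\phi_j$, it produces time integrals of $N^{-2}\sum_{ij}\phi_j'\phi_j\Phi_{ji}f_i$, which are $\prec N^{-1}$ by \eqref{eq:prop}. The remaining terms give
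\begin{equation}
\frac1N\sum_i\E[y_i(t_k)f_i]=\sum_{l=1}^2\int_0^{t_l}\E\Big[\Omega(r)\frac1N\sum_i\Phi_{ii}(t_l,r)\,\partial_lf_i\Big]dr+O_\prec(N^{-1}),
\label{eq:ibp}
\end{equation}
where
\[
\Omega(r)=De^{-(t_k-r)}1_{r<t_k}+g^2\int_0^{t_k}e^{-(t_k-r')}q(r',r)\,dr'
\]
is bounded and has $|\nabla\Omega|\prec N^{-1/2}$.

We next replace $\Phi_{ii}(t_l,r)$ by $e^{-(t_l-r)}$. By Duhamel's formula, the error in the integrand is
\[
\frac g{N}\int_r^{t_l}e^{-(t_l-r')}\,\E[\Omega\tr(WP)]\,dr',\qquad P=\Delta(r')\Phi(r',r)\diag(\partial_lf_i).
\]
A second integration by parts gives $\E[\Omega\tr(WP)]=N^{-1}\sum_{ij}\E\,\partial_{W_{ij}}(\Omega P_{ji})$. To differentiate the propagator we use $\partial\Phi(r',r)=g\int_r^{r'}\Phi(r',r'')\,\partial(W\Delta(r''))\,\Phi(r'',r)\,dr''$. There are three kinds of terms. In them, $M$ and $M'$ denote the matrix products to the left and right of the differentiated factor, and $\|M\|\|M'\|\prec e^{-\gamma(r'-r)}$.

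(1) The derivative acts on $\Omega$. The sum over $i,j$ is at most $\sqrt N|\nabla\Omega|\,\|P\|_F\prec\sqrt Ne^{-\gamma(r'-r)}$.

(2) It acts on an explicit factor $W$. The sum is $\sum_{ij}M_{ji}M'_{ji}$, whose modulus is at most $N\|M\|\|M'\|$.

(3) It acts on a diagonal factor whose entries have derivatives $d_n\prec1$. By \eqref{eq:deriv}, the sum is a time integral of
\[
\sum_{ijn}M_{jn}d_n\Phi_{ni}\phi_jM'_{ni}=\sum_n(M^\T\phi)_n\,d_n\,(\Phi M'^\T)_{nn}\prec N\|M\|\|M'\|\|\Phi\|.
\]

All time integrals converge by \eqref{eq:prop}, so the replacement costs $O_\prec(N^{-1})$. The covariance of $\Omega$ and $N^{-1}\sum_i\partial_lf_i$ is also $\prec N^{-1}$. With the positive semidefinite kernel $\tilde c=c_{\rm OU}+g^2\mathcal K\E q$, Eq.~\eqref{eq:ibp} becomes
\begin{equation}
\E[y_i(t_k)f_i]=\sum_l\tilde c(t_k,t_l)\,\E\,\partial_lf_i+O_\prec(N^{-1}).
\label{eq:stein}
\end{equation}

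Let $\tilde Y$ be an independent centered Gaussian process with covariance $\tilde c$. Differentiate $\E f(\sqrt\vartheta\,y_i+\sqrt{1-\vartheta}\,\tilde Y)$ in $\vartheta\in(0,1)$. Use \eqref{eq:stein} for $y_i$ and exact integration by parts for $\tilde Y$. The main terms cancel and leave $O_\prec(\vartheta^{-1/2}N^{-1})$. This proves the lemma with $\tilde Y$ in place of $Y$.

In particular, $\E q=\mathcal F^u[\tilde c]+O_\prec(N^{-1})$, so $\tilde c$ solves \eqref{eq:dmft} up to a defect $O_\prec(N^{-1})$. By \eqref{eq:weighted}, $\tilde c-c^u\prec N^{-1}$, which completes the proof. \qed

\section{Uniform Expansion in the Drive}
\label{app:exp}

We prove Lemma \ref{lem:exp}.

\emph{Derivatives.} Fix up to three deterministic drives bounded by one. For a subset $\alpha$ of them, let $x^\alpha$, $y^\alpha$ and $\phi^\alpha$ be the mixed derivatives of $x^u$, $y^u$ and $\phi(x^u)$ at $u=0$ in these directions. Define $(\phi')^\alpha$ in the same way. Let $Z^\alpha$ be the $N\times N$ Jacobian of $x^\alpha$ with respect to row $i$ of $W$. We claim that
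\begin{equation}
\sup_t|x^\alpha|_\infty\prec1\ \ (\alpha\ne\emptyset),\qquad
\sup_t\|Z^\alpha\|_*\prec\sqrt N,\qquad
\sup_t\|\nabla x^\alpha\|\prec1.
\label{eq:induct}
\end{equation}
With the $i$th unit vector $e_i$, these quantities obey
\begin{align}
\dot y^\alpha&=-y^\alpha+gW\phi^\alpha\qquad(\alpha\ne\emptyset),\label{eq:yalpha}\\
\dot Z^\alpha&=-Z^\alpha+g\,e_i(\phi^\alpha)^\T+gW\sum_{\beta\subset\alpha}\diag\big((\phi')^{\alpha\setminus\beta}\big)Z^\beta.\label{eq:Z}
\end{align}
For $\alpha=\emptyset$ the claim follows from \eqref{eq:prop} and \eqref{eq:deriv}. We proceed by induction on $|\alpha|$.

The vector $\phi^\alpha$ equals $\Delta^0x^\alpha$ plus products of lower derivatives. Thus \eqref{eq:prop} and \eqref{eq:yalpha} give $\sup_t|x^\alpha|\prec\sqrt N$, and likewise for $\phi^\alpha$. In \eqref{eq:Z}, the term $\beta=\alpha$ generates the propagator $\Phi$, and the rank-one source has nuclear norm $g|\phi^\alpha|$. The only factor not yet controlled is $(\phi')^\alpha$, in the term $\beta=\emptyset$. Therefore
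\begin{equation}
\sup_t\|Z^\alpha\|_*\prec\sqrt N\,\big(1+\sup_t|x^\alpha|_\infty\big)\prec N,
\label{eq:crude}
\end{equation}
and the Jacobian of $\phi^\alpha$ obeys the same bound.

For a standard Gaussian vector $\xi$ and a smooth vector field $F(\xi)$, Meyer's inequality \cite{Nualart06} states that
\[
\|\xi\cdot F-\operatorname{div}F\|_{L^p}\le C_p\big\|\,|F|+\|\partial F\|_F\big\|_{L^p}.
\]
Both $|\operatorname{div}F|$ and $\|\partial F\|_F$ are at most $\|\partial F\|_*$. Taking for $\xi$ row $i$ of $\sqrt NW$ gives $(W\phi^\alpha)_i\prec N^{-1/2}\sqrt N+N^{-1}N\prec1$. By \eqref{eq:yalpha},
\[
\sup_t|y^\alpha_i|\le C\max_{n}\int_n^{n+1}|(W\phi^\alpha)_i|\,dt\prec1 .
\]
This is the first bound in \eqref{eq:induct}, and inserting it into \eqref{eq:crude} gives the second.

For the third bound, vary $(\sqrt NW,B)$ in a unit direction. The variation of $x^\alpha$ obeys an equation of the form \eqref{eq:Z}, with an explicit source of norm at most $|\phi^\alpha|/\sqrt N\prec1$. All diagonal factors are now $\prec1$, so the induction is complete.

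By \eqref{eq:poincare}, the derivatives of $m_t^u$ and $q^u(t,t')$ of orders zero to three thus fluctuate by $O_\prec(N^{-1/2})$. Note also that $\E m^0_t=0$ by symmetry.

\emph{Uniformity.} Fix $t$ and $t'$, and let $I$ be the set of times that precede $t$ or $t'$ by less than $\ln^2N$. By \eqref{eq:fading}, replacing $u\in\mathcal U$ by $\hat u=u1_I$ changes $x^u(t)$ and $x^u(t')$ by less than any power of $N$. Up to a null set of times,
\[
\hat u=\int1_{[0,r]}\,\varpi(dr),
\]
where the signed measure $\varpi$ has at most four atoms, of size at most $KN^{-1/4}$, and a density at most $N^{-3/8}$ on $I$. Hence $|\varpi|$ is dominated by one deterministic measure of mass $O(N^{-1/4})$ that does not depend on $u$.

By multilinearity, the $k$th derivative $x^{(k)}$ in the direction $\hat u$ is an integral of the derivatives studied above. It follows that $\sup_{\mathcal U}\sup_t|x^{(k)}|_\infty\prec N^{-k/4}$ for $k=1,2,3$. In the same way, the centered $k$th derivatives of $m$ and $q$ are $\prec N^{-1/2-k/4}$, uniformly on $\mathcal U$.

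\emph{Remainder.} Let $x^{[3]}$ be the third-order Taylor polynomial of $x^{\hat u}$. Entrywise, $\phi(x^{[3]})$ differs from the Taylor polynomial of $\phi(x^{\hat u})$ by $O_\prec(N^{-1})$. The secant slopes between $x^{[3]}$ and $x^{\hat u}$ are admissible, except on an event whose probability is below any power of $N$. On that event, polynomial moment bounds suffice. Thus \eqref{eq:prop} gives
\[
\sup_{\mathcal U}|x^{\hat u}-x^{[3]}|\prec\sqrt N\,N^{-1}.
\]
Consequently, $m^u_t$ and $q^u(t,t')$ equal their third-order Taylor polynomials in $\hat u$ up to $O_\prec(N^{-1})$, uniformly on $\mathcal U$.

For each deterministic $u\in\mathcal U$, Lemma \ref{lem:bias} now shows that the expected Taylor polynomials equal $\mathcal M^u_t$ and $\mathcal F^u$ up to $O_\prec(N^{-1})$. For $q$, the centered terms of order $k\ge1$ are $\prec N^{-3/4}$, which proves \eqref{eq:qexp}.

For $m$, take $t'=t$. The centered terms of order $k\ge2$ are $\prec N^{-1}$. In the first-order term we replace $\hat u$ by $u_t1_I$. The difference is represented by a dominated measure of mass $O(N^{-3/8}\ln^2N)$, so this costs $O_\prec(N^{-7/8})$. Replacing $1_I$ by $1$ has a negligible effect by \eqref{eq:fading}. This proves \eqref{eq:mexp}. \qed

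\section{The Quenched Mass}

We prove Lemma \ref{lem:mass}. Let $\Phi$ be the propagator for $\Delta^0$, and define the susceptibility matrix
\[
\chi(t)=\Delta^0(t)\Big[1+g\int_0^t\Phi(t,r)W\Delta^0(r)\,dr\Big].
\]
Then $\zeta_t=N^{-1}\one^\T\chi(t)\one=N^{-1}\tr\chi+\off(\chi)$, where $\off(M)=N^{-1}\sum_{i\ne j}M_{ij}$. The gauge map \eqref{eq:gauge} sends $\chi$ to $\Sigma\chi\Sigma$, so $\E\off(\chi)=0$.

\emph{The diagonal part.} Let $X$ be $N^{-1}\tr\bar\chi$ or the block average of $q^0(t,t+t_1)$. A small additional input $\iota(r)\in\mathbb R^N$ changes the trajectory, and thereby changes $X$ by $\int p(r)\cdot\iota(r)\,dr$. We use \eqref{eq:prop} and $|\tr(M\diag(v)M')|\le\sqrt N\|M\|\|M'\||v|$. They give $|p(r)|\le N^{-1/2}w(r)$, where $w$ is deterministic with $w\le C/\ell$ and $\int w\le C$.

A variation of $W$ acts as the input $g\,\delta W\phi(x^0)$. The explicit dependence of $\chi$ on $W$ adds a gradient of size $O(N^{-1})$. Hence
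\[
|\nabla X|^2\le D\int|p|^2\,dr+2g^2\iint p(r)\cdot p(r')\,q^0(r,r')\,dr\,dr'+O(N^{-2}).
\]
Lemmas \ref{lem:mf} and \ref{lem:bias} and the concentration of $q^0$ give $\E|q^0(r,r')|\le Ce^{-\gamma|r-r'|}+O_\prec(N^{-1/2})$. By \eqref{eq:poincare},
\begin{equation}
\Var X\le C/(N\ell).
\label{eq:varX}
\end{equation}
This proves the claim on $q^0$.

\emph{The off-diagonal part.} For each fixed $k$, $\limsup_N\|W^k\|\le k+1$ almost surely \cite{BaiYin86}. Choose $\epsilon>0$ with $g(1+\epsilon)<1$. For a suitable $C$, the gauge-invariant event
\[
\mathcal H=\{\|W^k\|\le C(1+\epsilon)^k\ \text{for all }k\}
\]
then has probability tending to one. On $\mathcal H$, the matrix $\Xi=\kappa(1-g\kappa W)^{-1}$ has bounded norm. We compare $\bar\chi$ with $\Xi$. The comparison is a static form of the linear equivalence of Refs.~\cite{Shen25,Clark26}, and we prove here the version that we need.

Let $x^{(1)}$ be the derivative of $x^u$ in the direction of a constant drive, so that $\chi\one=\Delta^0x^{(1)}$. Averaging \eqref{eq:yalpha} over the block gives $\overline{x^{(1)}}=\one+gW\bar\chi\one+O(\sqrt N/\ell)$. With $\mathbf w=\overline{\psi'(x^0)x^{(1)}}$, taken entrywise, we obtain
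\[
(1-g\kappa W)\bar\chi\one=\kappa\one+\mathbf w+O(\sqrt N/\ell).
\]
Take the constant drive $v=\ell^{-1/4}$. The remainder argument of Appendix \ref{app:exp}, applied at first order, gives
\[
\mathbf w=v^{-1}\big[\,\overline{\psi(x^v)}-\overline{\psi(x^0)}\,\big]+O_\prec(v\sqrt N).
\]
By Lemma \ref{lem:bias} and \eqref{eq:psi}, each of the two block averages has mean squared norm at most $CN(v^4+\ell^{-1})\le CN/\ell$. For $\mathcal E=1_{\mathcal H}(\bar\chi-\Xi)$ we conclude that
\begin{equation}
\E|\mathcal E\one|^2\prec N\ell^{-1/2}.
\label{eq:equiv}
\end{equation}

The matrices $\mathcal E$ and $\Sigma\mathcal E\Sigma$ have the same law. Averaging over the signs gives $\E|\mathcal E\one|^2=\E\|\mathcal E\|_F^2$ and
\[
\E\off(\mathcal E)^2=\frac1{N^2}\sum_{i\neq j}\E\big(\mathcal E_{ij}^2+\mathcal E_{ij}\mathcal E_{ji}\big)\le\frac{2}{N^2}\E\|\mathcal E\|_F^2\prec N^{-1}\ell^{-1/2}.
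\]
Together with \eqref{eq:varX}, this proves the claim on $\zeta_t$ with $\mu_N'=a+\bar g\sqrt N\off(\Xi)$.

\emph{The outlier.} The location and the fluctuations of outliers are known \cite{Tao13,Rajagopalan15}. We include a short argument that identifies $\mu_N'$ with $\mu_N$. Put $\mathbf e=\one/\sqrt N$ and $G(\lambda)=\mathbf e^\T(1-gW/\lambda)^{-1}\mathbf e$. On $\mathcal H$, the eigenvalues of $J$ with $|\lambda|\ge1$ are the solutions of $\lambda=\bar gG(\lambda)$.

By Gaussian conditioning, the vectors $W^k\mathbf e$, $k\ge0$, are asymptotically orthonormal. Thus $G\to1$ uniformly on $|\lambda|\ge1$, and $G'\to0$ near $1/\kappa$, in probability. By Rouch\'e's theorem there is exactly one solution. It is real and converges to $1/\kappa>1$. Linearizing around $1/\kappa$ gives
\begin{equation}
\kappa\lambda_N-1=[\bar g\kappa\,G(1/\kappa)-1]\,[1+o(1)].
\label{eq:outlier}
\end{equation}

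The function $\det(1-zW)$ converges in law, locally uniformly on $|z|<1$, to an analytic function without zeros \cite{Bordenave22}. Its logarithmic derivative at $z=g\kappa$ is therefore tight, and so is $\tr\Xi-\kappa N$. It follows that
\[
\mu_N'=\sqrt N\,[\bar g\kappa\,G(1/\kappa)-1]+o(1).
\]

Finally, rotate $\mathbf e$ to the first basis vector, which leaves the law of $W$ unchanged. Let $\mathbf r$ and $\mathbf c$ be the rest of the first row and column of $W$, and let $W'$ be the remaining minor. With $z=g\kappa$, the Schur complement formula reads
\[
1/G(1/\kappa)=1-zW_{11}-z^2\mathbf r^\T(1-zW')^{-1}\mathbf c .
\]
Given $W'$ and $\mathbf c$, the right side is Gaussian with mean one and variance $N^{-1}[z^2+z^4|(1-zW')^{-1}\mathbf c|^2]$. The vectors $W'^k\mathbf c$ are asymptotically orthonormal, so the bracket tends to $z^2+z^4/(1-z^2)=\nu$. Hence $\mu_N'$ converges in law to $\mathcal N(a,\nu)$, and \eqref{eq:outlier} gives $\mu_N-\mu_N'\to0$. \qed

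\section{The Effective Noise}

We prove Lemma \ref{lem:noise}. Let $z(s)=N^{-1/4}\int_0^{s\sqrt N}\phi(x^0)\,dt\in\mathbb R^N$, so that $\Lambda_N=\bar gN^{-1/2}\one\cdot z$. Let $z'$ and $\Lambda_N'$ belong to a replica with the same $W$ and an independent noise $B'$.

By Lemmas \ref{lem:mf} and \ref{lem:bias},
\[
N^{-1}\E\,z(s_1)\cdot z(s_2)\to\kappa^2\sigma^2\min(s_1,s_2).
\]
By the symmetry $B'\mapsto-B'$, we have $\E\,z(s_1)\cdot z'(s_2)=0$. An increment $\delta z$ over a rescaled interval of length $\delta s$ satisfies $\E|\delta z|^2\le CN\delta s$ by the same lemmas, and $\|\nabla\delta z\|\le CN^{1/4}\delta s$ by \eqref{eq:prop}. By \eqref{eq:poincare}, all the normalized scalar products above have variance $O(N^{-1/2})$. The same estimates give $\E(|\delta z|^2/N)^2\le C\delta s^2$.

Now apply \eqref{eq:gauge} to both replicas, with independent random signs $\Sigma_j$. This shows that $(\Lambda_N,\Lambda_N')$ has the law of $\bar gN^{-1/2}\sum_j\Sigma_j(z_j,z_j')$. Given $z$ and $z'$, the summands are independent and of size $O(N^{-1/4})$. By Lindeberg's theorem, the finite-dimensional laws converge to those of two independent copies of $\sigma\mathcal B$. Moreover,
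\[
\E|\delta\Lambda_N|^4\le3\bar g^4\,\E(|\delta z|^2/N)^2\le C\delta s^2,
\]
which gives tightness. The first two moments of $\E[F(\Lambda_N)|W]$ are $\E F(\Lambda_N)$ and $\E F(\Lambda_N)F(\Lambda_N')$. They converge to $\E F(\sigma\mathcal B)$ and its square, which proves the lemma. \qed

\section{Power-Law Tail}
\label{app:tail}

We prove \eqref{eq:tail}. Write $\pi_\mu\propto e^{-\mathcal V}$ and $\mu_+=\max(\mu,0)$. The barrier of $\mathcal V$ has height $H=\mu_+^2/(2b\sigma^2)$. For $\mu\sim\mathcal N(a,\nu)$ and fixed $k>0$,
\begin{equation}
\mathbb P(H>k\ln\tau)=\tau^{-k\theta+o(1)},
\label{eq:rare}
\end{equation}
and an additional weight $1+\mu_+$ does not change the exponent. Fix $0<\eta<1$.

\emph{Upper bound.} The convex envelope of $\mathcal V$ differs from $\mathcal V$ by at most $H$. Both potentials define laws of variance at most $C(1+\mu_+)$. A log-concave law on the line has a Poincar\'e constant at most $12$ times its variance \cite{Bobkov99}. A perturbation of the potential with oscillation $H$ increases this constant by at most a factor $e^H$ \cite{Holley87}. Therefore
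\[
\Gamma_\mu(\tau)\le C(1+\mu_+)\exp\!\big[-\gamma\tau e^{-H}/(1+\mu_+)\big].
\]
Masses with $H\le(1-\eta)\ln\tau$ contribute less than any power of $\tau$. By \eqref{eq:rare}, the others contribute at most $\tau^{-(1-\eta)\theta+o(1)}$.

\emph{Lower bound.} Reversibility gives $\Gamma_\mu\ge0$. Let $f(U)=\max(-1,\min(1,U))$. As $\mu\to\infty$, Laplace's method shows that $U\sqrt{b/\mu}-f\to0$ in $L^2(\pi_\mu)$ and $\pi_\mu(f^2)\to1$. It also shows that the Dirichlet form of $f$, which is $\frac{\sigma^2}2\pi_\mu([-1,1])$, equals $e^{-H(1+o(1))}$.

By the spectral theorem, the autocorrelation of $f$ at lag $\tau$ is at least $\pi_\mu(f^2)-\tau e^{-H(1+o(1))}$. For large $\tau$ we thus have $\Gamma_\mu(\tau)\ge\mu/(2b)\ge1$ whenever $H>(1+\eta)\ln\tau$. By \eqref{eq:rare}, the average is at least $\tau^{-(1+\eta)\theta+o(1)}$. Letting $\eta\to0$ proves \eqref{eq:tail}. \qed

\end{document}
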